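\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,esint}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\calA}{\mathcal A}
\newcommand{\calD}{\mathcal D}
\newcommand{\calF}{\mathcal F}
\newcommand{\calO}{\mathcal O}
\newcommand{\calR}{\mathcal R}
\newcommand{\calS}{\mathcal S}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\VMO}{\mathrm{VMO}}
\newcommand{\Bpq}{\BMO^{\vec p,\vec q}}
\newcommand{\Vpq}{\VMO^{\vec p,\vec q}}
\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}

\title{Compactness of bi-commutators in the full range of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

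\begin{document}

\begin{abstract}
We characterize the compactness of the bi-commutator $[T_1,[b,T_2]]\colon L^{p_1}L^{p_2}\to L^{q_1}L^{q_2}$ of two non-degenerate Calder\'on--Zygmund operators for all exponents in $(1,\infty)$. Martikainen and Oikari did this in three of the nine configurations of the exponents. Whenever non-zero compact bi-commutators exist, we show that the essential norm is comparable to the distance to the bi-commutators with $C_c^\infty$ symbols. If $p_i<q_i$ for one index, with no restriction on the other, compactness is equivalent to an explicit vanishing mean oscillation condition. In each of the other four configurations no condition on the symbol alone can be a characterization: a smooth symbol can give compact bi-commutators with the Riesz transforms and an unbounded one with another non-degenerate pair.
\end{abstract}

\maketitle

\section{Introduction and main results}

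Let $T_i$ be a Calder\'on--Zygmund operator (CZO) on $\R^{d_i}$, $i=1,2$, and let $b$ be a function on $\R^d=\R^{d_1}\times\R^{d_2}$. We ask when the bi-commutator
\[
C_b:=[T_1,[T_2,b]]=-[T_1,[b,T_2]]
\]
is compact from $L^{\vec p}:=L^{p_1}(\R^{d_1};L^{p_2}(\R^{d_2}))$ to $L^{\vec q}$, where $p_i,q_i\in(1,\infty)$. There are nine cases, according to the signs of $q_i-p_i$. Throughout,
\[
\beta_i:=d_i\Big(\frac1{p_i}-\frac1{q_i}\Big)_+,\qquad \frac1{r_i}:=\Big(\frac1{q_i}-\frac1{p_i}\Big)_+ .
\]

In one parameter, the commutator with a non-degenerate CZO is bounded $L^p\to L^q$ exactly when the symbol lies in $\dot C^{0,\beta}$, $\BMO$ or $\dot L^r=L^r+\mathbb C$, for $p<q$, $p=q$ and $p>q$ respectively \cite{Jan,CRW,Hy}. For $\beta<1$ it is compact exactly when the symbol is in the closure of $C_c^\infty$ in that space \cite{GHWY,Uch,HLTY}.

For bi-commutators, Airta, Hyt\"onen, Li, Martikainen and Oikari \cite{AHLMO} characterized boundedness in four cases: the three with $p_1<q_1$, and $p_1=q_1$, $p_2<q_2$. In the other five their bounds do not match. When $p_i\ge q_i$ for both indices, their sufficient conditions are product $\BMO$ (see also \cite{DO}), $\dot L^{r_1}(\BMO)$, $\BMO(\dot L^{r_2})$ and $\dot L^{r_1}(\dot L^{r_2})$. Martikainen and Oikari \cite{MO} characterized compactness in the three cases where $p_i\le q_i$ for both indices and $\vec p\ne\vec q$. For $\vec p=\vec q$ they proved that product $\VMO$ is sufficient and rectangular $\VMO$ is necessary.

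The expected converse on the diagonal has just been disproved for the Hilbert transforms on $L^2$, by Limani--Perfekt--Rydhe \cite{LPR}, Ma--Lu--Zu \cite{MLZ} and Domelevo--Petermichl--Volberg \cite{DPV}. In particular, \cite{MLZ} gives a compact Hankel form on the bidisc with no symbol in any $L^r$, $r>2$, and shows that the essential norm is not comparable to the distance to product $\VMO$, as had been asserted in \cite{LTW}.

Our theorem covers all nine cases. One scale of function spaces suffices to state it. For a rectangle $R=I_1\times I_2$, where $I_i\subset\R^{d_i}$ is a cube, put
\[
\osc(b,R):=\fint_R|b-\ave b_{I_1}-\ave b_{I_2}+\ave b_R|,\qquad
\calO(b,R):=\frac{\osc(b,R)}{\ell(I_1)^{\beta_1}\ell(I_2)^{\beta_2}}.
\]
For a non-negative function $\lambda$ on the open cubes of $\R^{d_i}$ let
\[
N_i(\lambda):=\big\|\sup_I\lambda(I)1_I\big\|_{L^{r_i}(\R^{d_i})}.
\]
This is just $\sup_I\lambda(I)$ when $p_i\le q_i$. For a family $\calF$ of rectangles let
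\[
[b]_\calF:=N_1\Big(I_1\mapsto N_2\big(I_2\mapsto 1_\calF(I_1\times I_2)\,\calO(b,I_1\times I_2)\big)\Big).
\]
When $\calF$ consists of all rectangles we write $\|b\|_{\Bpq}$. Call a cube $I$ \emph{$k$-extreme} if $\ell(I)<1/k$, $\ell(I)>k$ or $\operatorname{dist}(I,0)>k$. Let $\calF_k$ consist of the rectangles with at least one $k$-extreme factor, and set
\[
\Vpq:=\big\{b\in\Bpq:\ [b]_{\calF_k}\to0\text{ as }k\to\infty\big\}.
\]
If $p_i\le q_i$ for both indices, this is the space $\VMO^{\beta_1,\beta_2}_{1,1}$ of \cite{MO}. As in the necessity theorem of \cite{MO}, non-degenerate will always mean symmetrically non-degenerate.

\begin{thm}\label{thm:main}
Let $T_i$ be non-degenerate CZOs on $\R^{d_i}$, let $p_i,q_i\in(1,\infty)$ be arbitrary, and let $b\in L^2_{\rm loc}(\R^d)$. Denote by $\|\cdot\|$ and $\|\cdot\|_e$ the norm and the essential norm $L^{\vec p}\to L^{\vec q}$.
\begin{enumerate}
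\item[(A)] If $\beta_1,\beta_2<1$, then
\[
\|C_b\|_e\sim\inf_{a\in C_c^\infty(\R^d)}\|C_{b-a}\|.
\]
Thus $C_b$ is compact if and only if $b$ belongs to $Y_{T_1,T_2}$, the closure of $C_c^\infty$ in the seminorm $b\mapsto\|C_b\|$. If some $\beta_i\ge1$, then $C_b$ is compact only when $C_b=0$.
\item[(B)] If $C_b$ is compact, then $b\in\Vpq$. If $p_i<q_i$ for at least one index, the converse holds, and also $\|C_b\|\sim\|b\|_{\Bpq}$.
\item[(C)] If $p_i\ge q_i$ for both indices, no condition on the symbol alone characterizes compactness for all non-degenerate CZOs. Indeed, there are $a\in C^\infty(\R^d)$ and non-degenerate convolution CZOs $S_1,S_2$ such that $[\calR_1,[a,\calR_2]]$ is compact $L^{\vec p}\to L^{\vec q}$ for all Riesz transforms $\calR_i$ on $\R^{d_i}$, while $[S_1,[a,S_2]]$ is unbounded.
\end{enumerate}
\end{thm}

The necessary and sufficient conditions for compactness are therefore as follows. By (C), the dependence on the operators in the last four entries cannot be removed.
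\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|c|}
\hline
 & $p_1<q_1$ & $p_1=q_1$ & $p_1>q_1$\\ \hline
$p_2<q_2$ & $\Vpq$ \cite{MO} & $\Vpq$ \cite{MO} & $\Vpq$\\ \hline
$p_2=q_2$ & $\Vpq$ \cite{MO} & $Y_{T_1,T_2}$ & $Y_{T_1,T_2}$\\ \hline
$p_2>q_2$ & $\Vpq$ & $Y_{T_1,T_2}$ & $Y_{T_1,T_2}$\\ \hline
\end{tabular}
\end{center}
Part (C) also shows that none of the four sufficient conditions of \cite{AHLMO} listed above is necessary for the Riesz transforms, for any admissible exponents and dimensions. In these four cases we do not give a formula for $\|C_b\|$, and we do not decide whether boundedness implies compactness when $p_1>q_1$ and $p_2>q_2$.

For Hankel forms on the polydisc, the approximation statement in (A) follows by averaging over rotations \cite{LW}, \cite[Section 2.2]{MLZ}. A general CZO has no such symmetry. Our substitute is Lemma \ref{lem:compress}: averaging the symbol over dyadic cubes agrees with compressing the bi-commutator, up to errors which non-degeneracy lets us bound by the bi-commutator itself. The resulting approximations of $b$ are explicit and do not depend on $T_1,T_2$.

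The necessary conditions rest on Hyt\"onen's approximate weak factorization and his use of random signs \cite{Hy}, developed for rectangles in \cite{AHLMO}. The new upper bound in (B) uses sparse domination \cite{LOR,CLPR}. The symbols in (C) are built from the branching tree with two depth-first orders that appears in \cite{LPR,DPV}; see also the recursion in \cite{MLZ}. That construction and its $L^2$ bound are due to these authors. What we add is the passage to all exponents and dimensions and the comparison between operators.

\subsection{Notation and definitions}
\begin{itemize}
\item We write $\ave{f,g}=\int fg$, $\ave f_I=\fint_If$ and $\osc(a,I)=\fint_I|a-\ave a_I|$. The space $L^\infty_0(I)$ consists of the bounded mean zero functions supported in $I$. Dilates $AI$ are concentric, and $A(I_1\times I_2)=AI_1\times AI_2$. By $M$ and $M^\#$ we denote the maximal and sharp maximal operators.
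\item Operators on $\R^{d_i}$ act on $\R^d$ in the variable $x_i$. When an index $i$ is fixed, $j$ is the other one, and in $f\otimes u$ or $I\times J$ the first factor refers to $x_i$. The order of the mixed norms never changes. Pairing in $x_i$ alone is written $\ave{\cdot,\cdot}_i$.
\item A CZO is an $L^2$ bounded operator with a standard kernel $K$, whose H\"older exponent we call $\alpha$. It is non-degenerate if for all $y\in\R^{d_i}$ and $r>0$ there is $x\notin B(y,r)$ with $|K(x,y)|,|K(y,x)|\gtrsim r^{-d_i}$. CZOs and $M$, acting in either variable, are bounded on $L^{\vec s}$ for all $\vec s\in(1,\infty)^2$.
\item Commutators are defined as bilinear forms on $L^\infty_c$. These forms are continuous in $b\in L^2_{\rm loc}$, and their norms can be computed on dyadic step functions. An unbounded form has infinite norm and essential norm. With $T_i^*$ the transpose and $\Pi_i(f,g):=gT_if-fT_i^*g$, we have $\ave{[T_i,a]f,g}=-\ave{a,\Pi_i(f,g)}$ and
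\begin{equation}\label{eq:form}
\ave{C_b(f\otimes u),g\otimes v}=\ave{b,\Pi_i(f,g)\otimes\Pi_j(u,v)}.
\end{equation}
\item In a fixed variable $x_i$, let $\calD_k$ be the dyadic cubes of side length $2^{-k}$. Let $(\varphi_I)_{I\in\calD_k}$ be a smooth partition of unity with $0\le\varphi_I\le1_{2I}$ and $|\nabla\varphi_I|\lesssim2^k$. Put
\[
E_kb=\sum_{I\in\calD_k}1_I\otimes\ave b_I,\qquad \widetilde E_kb=\sum_{I\in\calD_k}\varphi_I\otimes\ave b_I.
\]
\item Implicit constants may depend on the exponents, the dimensions and the CZOs.
\end{itemize}

\section{Function spaces and one-parameter estimates}

\subsection{Oscillations}
Let $\|a\|_{X_i}:=N_i(I\mapsto\ell(I)^{-\beta_i}\osc(a,I))$. This is equivalent to the norm of $\dot C^{0,\beta_i}$, $\BMO$ or $\dot L^{r_i}$, according to the case \cite[Section 3]{AHLMO}. The one-parameter theory thus gives
\begin{equation}\label{eq:onepar}
\|[T_i,a]\|_{L^{p_i}\to L^{q_i}}\lesssim\|a\|_{X_i}.
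\end{equation}
Directly from the definitions, $\|e\otimes a\|_{\Bpq}=\|e\|_{X_i}\|a\|_{X_j}$ and
\begin{equation}\label{eq:slice}
\osc(\ave{b,\phi}_i,J)\le\|\phi\|_\infty|I|\osc(b,I\times J),\qquad\phi\in L_0^\infty(I).
\end{equation}
Moreover, if $p_i\le q_i$, then for every cube $I\subset\R^{d_i}$,
\begin{equation}\label{eq:freeze}
N_j\big(J\mapsto1_\calF(I\times J)\calO(b,I\times J)\big)\le[b]_\calF.
\end{equation}

Given $x\ne y$ in $\R^{d_i}$, let $I_k$ be the cube of side length $2^{3-|k|}|x-y|$ centred at $x$ for $k\ge0$ and at $y$ for $k<0$. If $x,y$ are Lebesgue points of $a$, telescoping gives
\begin{equation}\label{eq:tele}
|a(x)-a(y)|\lesssim\sum_{k\in\Z}\osc(a,I_k).
\end{equation}
Let $b$ be continuous, and write $b_x$ for $b$ with $x_i$ frozen to $x$. Applying \eqref{eq:tele} to $b-\ave b_J$ for each $x_j\in J$ and averaging, we get
\begin{equation}\label{eq:tele2}
\osc(b_y-b_x,J)\lesssim\sum_{k\in\Z}\osc(b,I_k\times J).
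\end{equation}

\begin{lem}\label{lem:trivial}
If some $\beta_i\ge1$ and $b\in\Vpq$, then $\|b\|_{\Bpq}=0$.
\end{lem}
\begin{proof}
Let $a=\ave{b,\psi}_j$ with $\psi\in L^\infty_0(J)$. By \eqref{eq:slice} and \eqref{eq:freeze}, $\osc(a,I)=o(\ell(I))$ uniformly as $\ell(I)\to0$. By \eqref{eq:tele}, $a$ has a representative with $|a(x)-a(y)|=o(|x-y|)$, which is constant. So $b$ annihilates all $\phi\otimes\psi$ with $\phi\in L_0^\infty(I)$, and $\osc(b,I\times J)=0$.
\end{proof}

\subsection{Sparse estimates}
A family $\calS$ of cubes is sparse if there are disjoint sets $E_S\subset S$ with $|E_S|\gtrsim|S|$. For $F,G\ge0$ and $A\ge1$ this implies
\begin{equation}\label{eq:sparsemax}
\sum_{S\in\calS}|S|\ave F_S\ave G_{AS}\lesssim\int MF\,MG.
\end{equation}
We use two known results. Let $T$ be a CZO, $a\in L^2_{\rm loc}$ and $1<s<\infty$. Let $(f_\nu)$ be a finite family in $L^\infty_c$ and $F=\|(f_\nu)\|_{\ell^s}$. By \cite[Theorem 7]{CLPR}, the function $\|([T,a]f_\nu)\|_{\ell^s}$ is dominated by a sum of boundedly many expressions
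\[
\sum_{S\in\calS}\big(|a-\ave a_S|\ave F_S+\ave{|a-\ave a_S|F}_S\big)1_S,
\]
each with $\calS$ a sparse subfamily of a dyadic lattice. By \cite[Lemma 5.1]{LOR}, $\calS$ can be enlarged to a sparse family all of whose cubes satisfy $|a-\ave a_S|1_S\lesssim\sum_{S'\in\calS,\,S'\subset S}\osc(a,S')1_{S'}$. Hence for $0\le G\in L^\infty_c$ there is a sparse $\calS$ with
\begin{equation}\label{eq:sparse}
\int\|([T,a]f_\nu)\|_{\ell^s}G\lesssim\sum_{\substack{S,S'\in\calS\\ S'\subset S}}|S'|\osc(a,S')\big(\ave F_S\ave G_{S'}+\ave F_{S'}\ave G_S\big).
\end{equation}
Sparseness gives $\sum_{S'\subset S}|S'|\osc(a,S')\ave G_{S'}\lesssim\int_SM^\#a\,MG$. With \eqref{eq:sparsemax}, the scalar case becomes
\begin{equation}\label{eq:maxform}
|\ave{[T,a]f,g}|\lesssim\int Mf\cdot M(M^\#a\,Mg)+\int M(M^\#a\,Mf)\cdot Mg.
\end{equation}

\section{Approximation in a fractional parameter}

Call an operator in the variable $x_i$ \emph{elementary} if it is a finite sum $Pb=\sum_\nu e_\nu\otimes\ave{b,\phi_\nu}_i$, where $e_\nu\in C_c^\infty(\R^{d_i})$ and $\phi_\nu\in L^\infty_c(\R^{d_i})$ has mean zero. Applying an elementary operator in each variable produces a function in $C_c^\infty(\R^d)$.

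\begin{lem}\label{lem:frac}
If $0<\beta_i<1$, there are elementary operators $P^i_k$ such that $\|b-P_k^ib\|_{\Bpq}\lesssim[b]_{\calF_k}$ for all $b\in\Bpq$. In particular, they are uniformly bounded on $\Bpq$.
\end{lem}
\begin{proof}
We have $\widetilde E_{l+1}-\widetilde E_l=\sum_{I\in\calD_l}\delta_I$, where
\[
\delta_Ib:=\sum_{I'\in\calD_{l+1},\ I'\subset5I}\varphi_I\varphi_{I'}\otimes(\ave b_{I'}-\ave b_I).
\]
Let $P_k^i$ be the sum of $\delta_I$ over the finitely many dyadic $I$ for which $5I$ is not $k$-extreme.

Fix a rectangle $L\times J$ and let $l\to\infty$. Then $\widetilde E_lb\to b$ in $L^1_{\rm loc}$. Also, for a suitable cube $L_l\supset L$ with $\ell(L_l)\sim2^l$, \eqref{eq:slice} and \eqref{eq:freeze} give
\[
\osc(\widetilde E_{-l}b,L\times J)\lesssim2^{-l}\ell(L)\osc(b,L_l\times J)\lesssim_{b,L,J}2^{-l(1-\beta_i)}\to0.
\]
Therefore $\calO(b-P_k^ib,L\times J)$ is at most the sum of $\calO(\delta_Ib,L\times J)$ over the remaining cubes $I$. By \eqref{eq:slice},
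\[
\calO(b-P_k^ib,L\times J)\lesssim\sum_{I:\ 5I\text{ is $k$-extreme}}c(I,L)\,\calO(b,5I\times J),
\]
where $c(I,L)=(\ell(I)/\ell(L))^{\beta_i}\sum_{I'}\osc(\varphi_I\varphi_{I'},L)$. Bounded overlap and the gradient bound yield
\[
\sum_Ic(I,L)\lesssim\sum_{l\in\Z}(2^l\ell(L))^{-\beta_i}\min(1,2^l\ell(L))\lesssim1.
\]
If $i=1$, apply $N_2$ in $J$, use the triangle inequality and take the supremum over $L$. If $i=2$, take the supremum over $L$ first and then apply $N_1$.
\end{proof}

\begin{prop}\label{prop:density}
If $0<\beta_i<1$ and $\beta_j<1$, every $b\in\Vpq$ is a $\Bpq$ limit of $C_c^\infty$ functions.
\end{prop}
\begin{proof}
If $\beta_j>0$, apply Lemma \ref{lem:frac} to
\begin{equation}\label{eq:twostep}
b-P^1_kP^2_kb=(b-P_k^1b)+P_k^1(b-P_k^2b).
\end{equation}
If $\beta_j=0$, it suffices to approximate each term $e_\nu\otimes a_\nu$ of $P_k^ib$. For this we need $a_\nu=\ave{b,\phi_\nu}_i$ to be in the closure of $C_c^\infty$ in $X_j$. By \eqref{eq:slice} and \eqref{eq:freeze}, $a_\nu\in X_j$. This is enough when $X_j=\dot L^{r_j}$. When $X_j=\BMO$, the same estimates show that $\osc(a_\nu,J)\to0$ uniformly over $m$-extreme cubes as $m\to\infty$. Such functions are $\BMO$ limits of $C_c^\infty$ functions by Uchiyama's lemma \cite[Section 3]{Uch}.
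\end{proof}

\section{Sufficient conditions for compactness}

\begin{prop}\label{prop:upper}
If $p_i<q_i$ for some $i$, then $\|C_b\|\lesssim\|b\|_{\Bpq}$ for all CZOs $T_1,T_2$.
\end{prop}
\begin{proof}
The seminorm of $\Bpq$ is translation invariant and lower semicontinuous in $L^1_{\rm loc}$, so mollification does not increase it. We may thus assume that $b$ is smooth and $\|b\|_{\Bpq}\le1$. A CZO differs from a weak limit of its truncations by a multiplication operator. Hence, for smooth $a$, the commutator $[T_i,a]$ is given by the locally integrable kernel $K_i(x,y)(a(y)-a(x))$. By \eqref{eq:form}, for step functions $f,g$,
\begin{equation}\label{eq:rep}
\ave{C_bf,g}=\iint_{\R^{d_i}\times\R^{d_i}}K_i(x,y)\ave{[T_j,b_y-b_x]f_y,g_x}\ud x\ud y.
\end{equation}

Suppose that $p_1<q_1$, and take $i=1$. By \eqref{eq:tele2}, $\|b_y-b_x\|_{X_2}\lesssim|x-y|^{\beta_1}$. By \eqref{eq:onepar} and the Hardy--Littlewood--Sobolev inequality,
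\[
|\ave{C_bf,g}|\lesssim\iint|x-y|^{\beta_1-d_1}\|f_y\|_{p_2}\|g_x\|_{q_2'}\ud x\ud y\lesssim\|f\|_{\vec p}\|g\|_{\vec q\,'}.
\]

Otherwise $p_1\ge q_1$ and $p_2<q_2$, and we take $i=2$. The function
\[
w(x_1):=\sup_{I_1\ni x_1}\sup_{I_2}\calO(b,I_1\times I_2)
\]
has $\|w\|_{r_1}\le1$, and \eqref{eq:tele2} gives $M^\#(b_y-b_x)\lesssim|x-y|^{\beta_2}w$. Insert \eqref{eq:maxform} into \eqref{eq:rep}, and apply the Hardy--Littlewood--Sobolev inequality for each fixed $x_1$. With $M$ acting in $x_1$, we obtain
\begin{align*}
|\ave{C_bf,g}|&\lesssim\|Mf\|_{L^{p_1}L^{p_2}}\|M(wMg)\|_{L^{p_1'}L^{q_2'}}\\
&\qquad+\|M(wMf)\|_{L^{q_1}L^{p_2}}\|Mg\|_{L^{q_1'}L^{q_2'}}.
\end{align*}
Since $1/p_1'=1/r_1+1/q_1'$ and $1/q_1=1/r_1+1/p_1$, this is $\lesssim\|f\|_{\vec p}\|g\|_{\vec q\,'}$.
\end{proof}

The extrapolation theorem of \cite[Section 4.2]{MO} holds for all exponents with $\beta_1,\beta_2<1$ and all CZOs. It includes the statement
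\begin{equation}\label{eq:smooth}
C_a\colon L^{\vec p}\to L^{\vec q}\text{ is compact for every }a\in C_c^\infty(\R^d).
\end{equation}

\begin{proof}[Proof of sufficiency in Theorem \ref{thm:main}(B)]
Let $b\in\Vpq$. If $\beta_1,\beta_2<1$, then $C_b$ is a norm limit of compact operators by Propositions \ref{prop:density} and \ref{prop:upper} and \eqref{eq:smooth}. Otherwise $C_b=0$ by Lemma \ref{lem:trivial} and Proposition \ref{prop:upper}.
\end{proof}

\section{Necessary conditions for compactness}

In this section $T_1,T_2$ are non-degenerate and $\|C_b\|<\infty$.

\subsection{Factorization and testing}
We iterate the approximate weak factorization of \cite{Hy} until no error remains.

\begin{lem}\label{lem:factor}
There is a constant $A$ with the following property. For every cube $I\subset\R^{d_i}$ there are cubes $I^0,I^1\subset AI$ and linear operators $U^0,U^1$ such that, for $\phi\in L_0^\infty(I)$,
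\[
\phi=\Pi_i(U^0\phi,1_{I^1})+\Pi_i(U^1\phi,1_{I^0}),\qquad|U^\kappa\phi|\lesssim(|\phi|+\ave{|\phi|}_I)1_{I^\kappa}.
\]
Consequently, for $a\in L^2_{\rm loc}(\R^{d_i})$, a cube $I$ and a rectangle $R$, there are functions $|f_I|,|g_I|\le1_{AI}$ and $|f_R|,|g_R|\le1_{AR}$ with
\begin{equation}\label{eq:osctest}
|I|\osc(a,I)\lesssim|\ave{[T_i,a]f_I,g_I}|,\qquad|R|\osc(b,R)\lesssim|\ave{C_bf_R,g_R}|.
\end{equation}
\end{lem}
\begin{proof}
Let $I^0=I$. Apply non-degeneracy at the centre of $I$ with $r=A_0\ell(I)$, and let $I^1$ be the translate of $I$ centred at the resulting point. On $I^{1-\kappa}\times I^\kappa$ we have $K_i=c_\kappa(1+O(A_0^{-\alpha}))$, where $|c_\kappa|\sim(A_0\ell(I))^{-d_i}$. For $\phi\in L_0^\infty(I^\kappa)$ put
\[
h=-\phi/T_i^*1_{I^{1-\kappa}},\qquad W\phi=-1_{I^{1-\kappa}}T_ih.
\]
Then $\phi=\Pi_i(h,1_{I^{1-\kappa}})+W\phi$, so $W\phi$ has mean zero. For $x\in I^{1-\kappa}$,
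\[
W\phi(x)=\int\Big(\frac{K_i(x,y)}{T_i^*1_{I^{1-\kappa}}(y)}-\frac1{|I|}\Big)\phi(y)\ud y.
\]
Thus $\|W\phi\|_\infty\le\frac12\ave{|\phi|}_{I^\kappa}$ once $A_0$ is fixed large enough. Repeat the step with $W\phi,W^2\phi,\dots$. Summing the functions $h$ of the even and of the odd steps gives $U^0\phi$ and $U^1\phi$.

The first estimate in \eqref{eq:osctest} follows by duality. For the second, write $|R|\osc(b,R)=\ave{b,\phi}$, where $|\phi|\le4\cdot1_R$ and $\phi$ has mean zero in each variable. Each $U^\kappa$ is a multiplication operator plus an integral operator with bounded kernel, so it preserves the cancellation in the other variable. Factoring in $x_1$ and then in $x_2$ gives
\[
\ave{b,\phi}=\sum_{\kappa_1,\kappa_2\in\{0,1\}}\big\langle C_bU_1^{\kappa_1}U_2^{\kappa_2}\phi,\ 1_{I_1^{1-\kappa_1}\times I_2^{1-\kappa_2}}\big\rangle,
\]
and we keep the largest term.
\end{proof}

\begin{lem}\label{lem:test}
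Let $X\colon L^{\vec p}\to L^{\vec q}$ be bounded and $\varepsilon>0$. There are a rectangle $Q=Q_1\times Q_2$ and a constant $c$ such that
\[
\sum_\nu|\ave{Xf_\nu,g_\nu}|\le\min\Big(\|X\|,\ \|X\|_e+\varepsilon+c\max_\nu\int_Q|g_\nu|\Big)
\]
for all finite families with $\|\sum_\nu|f_\nu|\|_{\vec p}\le1$ and $\|\sum_\nu|g_\nu|\|_{\vec q\,'}\le1$.
\end{lem}
\begin{proof}
After multiplying the $g_\nu$ by unimodular constants, the left side is the expectation of $\ave{X\sum\epsilon_\nu f_\nu,\sum\epsilon_\nu g_\nu}$ over independent random signs. This gives the bound $\|X\|$. By truncation and dyadic averaging, operators with kernels in $L_c^\infty$ are dense in the compact operators. Choose such an operator $X_0$, with kernel supported in $Q\times Q$, so that $\|X-X_0\|\le\|X\|_e+\varepsilon$. Apply the first bound to $X-X_0$, and use $|\ave{X_0f_\nu,g_\nu}|\lesssim_{X_0}\int_Q|f_\nu|\int_Q|g_\nu|$.
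\end{proof}

The last term will be controlled by
\[
\vartheta_i(I):=|AI\cap Q_i|\,|AI|^{-1/q_i'}.
\]
This quantity is bounded, and it tends to zero uniformly over $k$-extreme cubes as $k\to\infty$. For distant cubes, note that $AI$ can meet $Q_i$ only if $I$ is large.

\subsection{The oscillation condition}

\begin{prop}\label{prop:lower}
For all exponents, $\|b\|_{\Bpq}\lesssim\|C_b\|$ and $\lim_k[b]_{\calF_k}\lesssim\|C_b\|_e$.
\end{prop}
\begin{proof}
We first show that for $\lambda\ge0$,
\begin{equation}\label{eq:linearize}
N_i\big(I\mapsto\ell(I)^{-\beta_i}\lambda(I)\big)\lesssim\sup\sum_Iu_Iv_I|I|\lambda(I),
\end{equation}
where the supremum is over finitely supported $u,v\ge0$ with $\|\sum u_I1_{AI}\|_{p_i}\le1$ and $\|\sum v_I1_{AI}\|_{q_i'}\le1$. If $p_i\le q_i$, single cubes suffice.

Let $p_i>q_i$ and drop the index. By monotone convergence we may assume that $\lambda$ is finite and finitely supported. Among the cubes with $2^l<\lambda(I)\le2^{l+1}$, choose a disjoint family $\calS_l$ whose triples cover all of them. Then
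\[
N(\lambda)^r\lesssim\sigma:=\sum_l2^{lr}\sum_{I\in\calS_l}|I|.
\]
For $I\in\calS_l$ put $u_I=2^{lr/p}$ and $v_I=2^{lr/q'}$, so that $\sum u_Iv_I|I|\lambda(I)\ge\sigma$. By duality, the maximal theorem and summation of a geometric series,
\[
\Big\|\sum u_I1_{AI}\Big\|_p\lesssim\Big\|\sum u_I1_I\Big\|_p\lesssim\big\|\sup u_I1_I\big\|_p\le\sigma^{1/p}.
\]
The same holds for $v$ and $q'$. As $1-1/p-1/q'=1/r$, normalizing gives \eqref{eq:linearize}.

Apply \eqref{eq:linearize} to $N_1$, and then to $N_2$ for each of the selected cubes $I_1$. Multiplying the coefficients and using \eqref{eq:osctest}, we find
\[
[b]_\calF\lesssim\sup\sum_{R\in\calF}|\ave{C_b(u_Rf_R),v_Rg_R}|,
\]
where the sums are finite, $\|\sum u_R1_{AR}\|_{\vec p}\le1$ and $\|\sum v_R1_{AR}\|_{\vec q\,'}\le1$. The last condition implies $\int_Q|v_Rg_R|\le\vartheta_1(I_1)\vartheta_2(I_2)$. Both claims now follow from Lemma \ref{lem:test}.
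\end{proof}

This completes the proof of Theorem \ref{thm:main}(B). Together with Lemma \ref{lem:trivial}, it also proves the last sentence of (A).

\subsection{Approximability in a parameter with $p_i\ge q_i$}
Fix such an index. Write $T=T_i$ and $D_a=[T_j,a]$ for $a\in L^2_{\rm loc}(\R^d)$. Then $C_a=[T,D_a]$, so $\|C_a\|\lesssim\|D_a\|$. The seminorm $\|D_a\|$ is invariant under the translations $\tau_h\colon x_i\mapsto x_i+h$ of the argument of $a$. Also $D_{\eta a}=\eta D_a$ for bounded functions $\eta$ of $x_i$.

\begin{lem}\label{lem:step}
If $a=E_ka$, then $\|D_a\|\lesssim\|E_kD_aE_k\|$.
\end{lem}
\begin{proof}
Write $a=\sum_{I\in\calD_k}1_I\otimes a_I$ and $D_I=[T_j,a_I]$. Let $f,g$ be dyadic step functions.

If $i=1$, put $F_I=(\fint_I\|f_x\|_{p_2}^{p_1}\ud x)^{1/p_1}$ and $G_I=(\fint_I\|g_x\|_{q_2'}^{q_1'}\ud x)^{1/q_1'}$. Since $1/p_1+1/q_1'\le1$,
\[
|\ave{D_af,g}|\le\sum_I|I|\,\|D_I\|_{L^{p_2}\to L^{q_2}}F_IG_I\le\|E_kD_aE_k\|\|f\|_{\vec p}\|g\|_{\vec q\,'}.
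\]
The second inequality follows by choosing almost extremal functions for each $D_I$.

If $i=2$, let $F_I=(\fint_I|f|^{p_2}\ud x_2)^{1/p_2}$ and $G_I=(\fint_I|g|^{q_2'}\ud x_2)^{1/q_2'}$, which are functions of $x_1$. H\"older's inequality gives
\[
|\ave{D_af,g}|\le\sum_I|I|\int_{\R^{d_1}}\Big(\fint_I|D_If|^{p_2}\ud x_2\Big)^{1/p_2}G_I\ud x_1.
\]
The inner average is a finite $\ell^{p_2}$ norm, so \eqref{eq:sparse} applies with some sparse family $\calS_I$. Put $\calA_Ih=\sum_{S\in\calS_I}\ave h_S1_{AS}$. Summing in \eqref{eq:sparse} over the larger cube first, we get
\[
|\ave{D_af,g}|\lesssim\sum_I|I|\sum_{S\in\calS_I}|S|\osc(a_I,S)\ave{\calA_IF_I}_S\ave{\calA_IG_I}_S.
\]
By \eqref{eq:osctest}, $|I||S|\osc(a_I,S)\lesssim|\ave{D_a(1_I\otimes f_{I,S}),1_I\otimes g_{I,S}}|$ with $|f_{I,S}|,|g_{I,S}|\le1_{AS}$. Lemma \ref{lem:test}, applied to finite partial sums, therefore bounds the last display by a multiple of
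\[
\|E_kD_aE_k\|\,\Big\|\sum_I1_I\otimes\calA_I^2F_I\Big\|_{\vec p}\Big\|\sum_I1_I\otimes\calA_I^2G_I\Big\|_{\vec q\,'}.
\]
By \eqref{eq:sparsemax} and duality, the map $\sum1_I\otimes h_I\mapsto\sum1_I\otimes\calA_Ih_I$ is bounded on $L^{\vec p}$ and $L^{\vec q\,'}$. Finally $\|\sum1_I\otimes F_I\|_{\vec p}=\|f\|_{\vec p}$, and likewise for $g$.
\end{proof}

We next measure the oscillation of $b$ at one scale. Let $s=\max(2,p_i)$. A \emph{$k$-system} is a family $\Phi=(\phi_I)_{I\in\calD_k}$ of mean zero functions with $\operatorname{supp}\phi_I\subset3I$ and $\|\phi_I\|_s\le|I|^{1/s}$. Put
\[
\Phi b:=\sum_{I\in\calD_k}\frac{1_I}{|I|}\otimes\ave{b,\phi_I}_i,\qquad\omega_k:=\sup_\Phi\|D_{\Phi b}\|.
\]
For $u=\sum1_I\otimes u_I$ and $v=\sum1_I\otimes v_I$ in $L^\infty_c$ we have
\begin{equation}\label{eq:system}
\ave{D_{\Phi b}u,v}=-\sum_I\ave{b,\phi_I\otimes\Pi_j(u_I,v_I)}.
\end{equation}

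\begin{lem}\label{lem:omega}
We have $\sup_k\omega_k\lesssim\|C_b\|$ and $\limsup_{|k|\to\infty}\omega_k\lesssim\|C_b\|_e$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:step} it suffices to estimate \eqref{eq:system} when $\|u\|_{\vec p}=\|v\|_{\vec q\,'}=1$. By density we may take the $\phi_I$ bounded. Apply Lemma \ref{lem:factor} on $3I$. By \eqref{eq:form}, this turns \eqref{eq:system} into two sums of the form
\[
\sum_I\ave{C_b(f_I\otimes u_I),g_I\otimes v_I},
\]
where $f_I,g_I$ are supported in $3AI$, $\|f_I\|_{p_i}\lesssim|I|^{1/p_i}$ and $|g_I|\le1$. The cubes $3AI$ have bounded overlap, so $\|\sum|f_I\otimes u_I|\|_{\vec p}\lesssim1$ and $\|\sum|g_I\otimes v_I|\|_{\vec q\,'}\lesssim1$. Moreover $\int_Q|g_I\otimes v_I|\lesssim_Q\vartheta_i(3I)$. Lemma \ref{lem:test} gives both claims.
\end{proof}

For $|h|_\infty\le2^{-k}$, each of $(E_{k+1}-E_k)b$, $(\widetilde E_k-E_k)b$ and $(1-\tau_h)E_kb$ is a sum of boundedly many functions $\eta\,\Phi b$, where $\eta=\eta(x_i)$ and $\|\eta\|_\infty\lesssim1$. Indeed, on $I\in\calD_k$ they only involve the differences $\ave b_{I'}-\ave b_I$ with $I'$ a child or a neighbour of $I$. Hence
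\begin{equation}\label{eq:single}
\|D_{(E_{k+1}-E_k)b}\|+\|D_{(\widetilde E_k-E_k)b}\|+\|D_{(1-\tau_h)E_kb}\|\lesssim\omega_k.
\end{equation}

\begin{lem}\label{lem:compress}
For all $k\in\Z$,
\[
\|C_{\widetilde E_kb}-E_kC_bE_k\|\lesssim\widetilde\omega_k:=\sum_{l\ge0}2^{-l\alpha}\omega_{k-l}.
\]
\end{lem}
\begin{proof}
By \eqref{eq:single} we may replace $\widetilde E_k$ with $E_k$. Write
\begin{equation}\label{eq:split}
C_{E_kb}-E_kC_bE_k=(C_{E_kb}-E_kC_{E_kb}E_k)-E_kC_{b-E_kb}E_k.
\end{equation}
For $m\in\Z^{d_i}$ let $I_m=I+2^{-k}m$ and $\gamma_m=(1+|m|)^{-d_i-\alpha}$, and put
\[
T_{(m)}=\sum_{I\in\calD_k}1_{I_m}T1_I,\qquad a_m=(1-\tau_{2^{-k}m})E_kb=\sum_{I\in\calD_k}1_I\otimes(\ave b_I-\ave b_{I_m}).
\]
By \eqref{eq:form}, $C_{E_kb}=\sum_mT_{(m)}D_{a_m}$, and the sum is finite on any pair of compactly supported test functions. As $D_{a_m}$ commutes with $E_k$, the first term of \eqref{eq:split} is
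\[
\sum_m(T_{(m)}-E_kT_{(m)}E_k)D_{a_m}.
\]
The operator in parentheses has norm $\lesssim\gamma_m$ on $L^{\vec q}$. For large $|m|$ this holds because its kernel is $O(\gamma_m/|I|)$ on each $I_m\times I$ and zero elsewhere. For the other $m$, note that $T_{(m)}$ is the expectation of $(\sum\epsilon_I1_{I_m})T(\sum\epsilon_I1_I)$ over random signs. If $|m|_\infty\le2^L$, we telescope $E_k$ down to $E_{k-L}$ and get $\|D_{a_m}\|\lesssim\sum_{l=0}^L\omega_{k-l}$ from \eqref{eq:single}. Thus $\sum_m\gamma_m\|D_{a_m}\|\lesssim\widetilde\omega_k$.

For the second term, let $u,v$ be as in \eqref{eq:system}. Then
\[
\ave{C_{b-E_kb}u,v}=\sum_m\sum_I\big\langle b,\ (1-E_k)\Pi_i(1_I,1_{I_m})\otimes\Pi_j(u_I,v_{I_m})\big\rangle,
\]
where
\[
(1-E_k)\Pi_i(1_I,1_{I_m})=1_{I_m}\big(T1_I-\ave{T1_I}_{I_m}\big)-1_I\big(T^*1_{I_m}-\ave{T^*1_{I_m}}_I\big).
\]
Both functions on the right have mean zero and $L^s$ norm $\lesssim\gamma_m|I|^{1/s}$. This follows from kernel regularity for large $|m|$ and from $L^s$ boundedness otherwise. For fixed $m$ they form multiples of two $k$-systems, indexed by $I_m$ and by $I$. By \eqref{eq:system}, with $u$ or $v$ translated, the sum over $I$ is $\lesssim\gamma_m\omega_k\|u\|_{\vec p}\|v\|_{\vec q\,'}$. It remains to sum over $m$.
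\end{proof}

\begin{prop}\label{prop:P}
Let $i$ be any index with $\beta_i<1$. There are elementary operators $P_k^i$, independent of $b,T_1,T_2$, such that
\[
\sup_k\|C_{P_k^ib}\|\lesssim\|C_b\|,\qquad\limsup_{k\to\infty}\|C_{b-P_k^ib}\|\lesssim\|C_b\|_e.
\]
\end{prop}
\begin{proof}
If $p_i<q_i$, combine Lemma \ref{lem:frac} with Propositions \ref{prop:upper} and \ref{prop:lower}.

Let $p_i\ge q_i$. By mollifying a truncated logarithm, choose $\chi_k\in C_c^\infty(\R^{d_i})$ with $1_{B(0,k)}\le\chi_k\le1$ and $\|\chi_k\|_{\BMO}\le k^{-2}$. By \eqref{eq:maxform}, $[T,\chi_k]$ has norm $\lesssim k^{-2}$ on $L^{\vec q}$. Put
\[
b_k=(\widetilde E_k-\widetilde E_{-k})b,\qquad P_k^ib=\chi_kb_k.
\]
Then $P^i_k$ is elementary and $C_{P^i_kb}=\chi_kC_{b_k}+[T,\chi_k]D_{b_k}$. By \eqref{eq:single} and Lemma \ref{lem:omega}, $\|D_{b_k}\|\lesssim k\|C_b\|$. With
\[
\Psi_k(X):=\chi_k(E_kXE_k-E_{-k}XE_{-k}),
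\]
Lemma \ref{lem:compress} gives
\[
\|C_{P_k^ib}-\Psi_k(C_b)\|\lesssim\widetilde\omega_k+\widetilde\omega_{-k}+k^{-1}\|C_b\|.
\]
By Lemma \ref{lem:omega}, the right side is $\lesssim\|C_b\|$ and its upper limit is $\lesssim\|C_b\|_e$.

Clearly $\|\Psi_k(X)\|\le2\|X\|$. On $L^{\vec q}$ and $L^{\vec p\,'}$ we have the strong limits $\chi_k\to1$, $E_k\to1$ and $E_{-k}\to0$. Hence $\Psi_k(X)\to X$ in norm for compact $X$, and so $\limsup_k\|C_b-\Psi_k(C_b)\|\le3\|C_b\|_e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(A)]
Let $\beta_1,\beta_2<1$. By \eqref{eq:smooth}, $\|C_b\|_e\le\|C_{b-a}\|$ for $a\in C_c^\infty$, and both sides are infinite if $C_b$ is unbounded. If $C_b$ is bounded, then \eqref{eq:twostep} and Proposition \ref{prop:P} give
\[
\limsup_{k}\|C_{b-P_k^1P_k^2b}\|\lesssim\limsup_k\big(\|C_{b-P^1_kb}\|+\|C_{b-P_k^2b}\|\big)\lesssim\|C_b\|_e.
\]
Since $P_k^1P_k^2b\in C_c^\infty(\R^d)$, the proof is complete.
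\end{proof}

\section{Dependence on the operators when $p_i\ge q_i$, $i=1,2$}

We now prove part (C). Fix $\theta\in(0,1)$ so small that
\[
\frac1{p_i}=\frac\theta2+\frac{1-\theta}{p_i^*},\qquad\frac1{q_i}=\frac\theta2+\frac{1-\theta}{q_i^*}
\]
define exponents in $(1,\infty)$. Then $p_i^*\ge q_i^*$, and the associated $r_i^*$ satisfy $1/r_i=(1-\theta)/r_i^*$. The construction depends on a large integer $n$, and implicit constants do not depend on it.

\subsection{The tree model}
Let $V$ be the binary tree with root at depth $0$ and leaves at depth $n$. Let $<_1$ and $<_2$ be the depth-first orders which list a vertex before its descendants and visit the left, respectively the right, child first. In both orders every subtree is an interval starting at its root. A vertex $z$ is a strict ancestor of $u$, written $z\prec u$, exactly when $z<_1u$ and $z<_2u$.

We work on $\T^V\times\T^V$, $\T=\R/2\pi\Z$, with probability measure, points $(s,t)$ and frequencies $(\mu^1,\mu^2)$. The \emph{top} of $\mu^i\ne0$ is the $<_i$-last vertex at which $\mu^i$ is non-zero. We write $\mu^i>0$ if that entry is positive; this orders $\Z^V$ lexicographically. Define the following Fourier projections:
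\begin{itemize}
\item $P_i^+$ keeps the frequencies with $\mu^i\ge0$;
\item $\Delta_u^i$ keeps those for which $\mu^i$ has top $u$;
\item $\E_u^i$ keeps those with $\mu^i_z=0$ for all $z\ge_iu$.
\end{itemize}
The operators $\E^i_u$ and $\E_u:=\E_u^1\E_u^2$ are conditional expectations. Given $\phi\colon\T\to[0,1]$ with $\int\phi^2\le1/2$, put
\[
w_u=\prod_{z\prec u}\phi(s_z-t_z),\qquad e_v=e^{\ii(s_v+t_v)},\qquad B=\sum_{v}w_ve_v.
\]
Here and below $v$ runs over the leaves. The next lemma is a version of the key estimate of \cite{LPR} and \cite[Sections 14--15]{DPV}. We include a proof.

\begin{lem}\label{lem:model}
We have $\|[P_1^+,[P_2^+,B]]\|_{L^2\to L^2}\lesssim1$.
\end{lem}
\begin{proof}
Call $g$ analytic if $g=P_1^+P_2^+g$. We first prove that
\begin{equation}\label{eq:embed}
\sum_v\|w_v\E_vg\|_2^2\lesssim\|g\|_2^2\qquad\text{for analytic }g.
\end{equation}
For $m\in\Z^V$ let $\mathcal H_m$ be spanned by the characters with $\mu^1+\mu^2=m$. These spaces are orthogonal and are preserved by all $w_u$ and $\E_u$. So we may assume that $g\in\mathcal H_m$.

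Call a vertex \emph{free} if $m$ vanishes on the subtree rooted at it. Let $\mathcal U$ consist of the maximal free vertices and the non-free leaves. The subtrees rooted in $\mathcal U$ partition the leaves, and the parent of a vertex in $\mathcal U$ is not free.

If $v$ lies in the subtree of a free vertex $u$, then $\E_vg=\E_ug$. Indeed, consider a frequency of $g$ kept by $\E_v$. On that subtree $\mu^1=-\mu^2$, so there both are supported on strict ancestors of $v$. If they did not vanish there, they would have the same top and opposite signs, contrary to analyticity. So the frequency is kept by $\E_u$. The sum of $\E_u(w_v^2)$ over the leaves of the subtree is at most $w_u^2$. By Schur's test,
\[
\sum_v\|w_v\E_vg\|_2^2\le\sum_{u\in\mathcal U}\|w_u\E_ug\|_2^2\le\|g\|_2^2\max_{u\in\mathcal U}\sum_{u'\in\mathcal U}\|w_u\E_u\E_{u'}w_{u'}\|_{\mathcal H_m\to\mathcal H_m}.
\]

Let $k$ be the number of $z$ with $z\prec u$ and $z\not\prec u'$, and define $k'$ symmetrically. For each such $z$, the operator $\E_{u'}$ integrates out $s_z$ or $t_z$. Hence $\E_u\E_{u'}(w_u^2)\le2^{-k}$, and similarly for $u'$. This gives
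\[
\|w_u\E_u\E_{u'}w_{u'}\|_{L^2\to L^2}\le2^{-(k+k')/2}\le2^{-|\operatorname{depth}u-\operatorname{depth}u'|/2}.
\]
It now suffices to show that, for fixed $u$, at most eight $u'\ne u$ of each depth have $\E_u\E_{u'}\ne0$ on $\mathcal H_m$. Suppose that $u<_1u_1<_1\dots<_1u_5$, where the $u_l\in\mathcal U$ have equal depth. The subtree of the parent of $u_3$ contains neither $u_1$ nor $u_5$, and it contains some $z$ with $m_z\ne0$. Then $z>_1u$ and $z>_2u_5$. A frequency kept by $\E_u\E_{u_5}$ has $\mu^1_z=\mu_z^2=0$, so this operator vanishes on $\mathcal H_m$. The vertices $u'>_2u$ are symmetric, and \eqref{eq:embed} follows.

The frequencies of $B$ are positive in both orders, so
\[
[P_1^+,[P_2^+,B]]=P_1^+P_2^+B(1-P_1^+)(1-P_2^+).
\]
We must therefore bound $\int\overline Bfg$ for analytic $f,g$. If two non-negative frequencies add up to one with top $v$ and top entry $1$, then one of them has top $v$ and the other is supported before $v$. Hence $\int\overline Bfg$ equals
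\[
\sum_v\int w_v\overline{e_v}\big(\Delta_v^1\Delta_v^2f\cdot\E_vg+\Delta^1_v\E_v^2f\cdot\E_v^1\Delta_v^2g\big)
\]
plus the same sum with $f$ and $g$ exchanged. By the Cauchy--Schwarz inequality, the orthogonality of $(\Delta^i_v)_v$ and \eqref{eq:embed}, this is $\lesssim\|f\|_2\|g\|_2$.
\end{proof}

\begin{lem}\label{lem:branch}
One can choose $\phi$ to be a trigonometric polynomial, and choose a trigonometric polynomial $F$ in the differences $s_z-t_z$ at the non-leaves $z$, so that $G:=\sum_ve_v\E_v(w_vF)$ satisfies
\[
\|F\|_{p_2}\lesssim n^{-1/p_2},\qquad\|G\|_{q_2}\gtrsim n^{1/2-1/q_2},
\]
and so that $\|B\|_{r_2^*}\lesssim n^{1/2-1/r_2^*}$ if $r_2^*<\infty$.
\end{lem}
\begin{proof}
First take $\phi=1_{[0,\pi)}$, $Z_n=\sum_vw_v$ and $F=1_{\{Z_n>0\}}$. Then $G=B$. In distribution, $Z_{n+1}$ is $0$ with probability $1/2$, and otherwise it is the sum of two independent copies of $Z_n$. Thus $\pi_n=\int F$ satisfies $\pi_{n+1}=\pi_n-\pi_n^2/2$, whence $\pi_n\le2/n$. Also $\int Z_n=1$ and
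\[
\int Z_{n+1}^k=\int Z_n^k+\frac12\sum_{0<l<k}\binom kl\int Z_n^l\int Z_n^{k-l},
\]
so $\int Z_n^k\lesssim_kn^{k-1}$ by induction on $k$. For $1\le r\le2k$, the H\"older and Khintchine inequalities give
\[
\|B\|_r\le\pi_n^{1/r-1/(2k)}\|B\|_{2k}\lesssim_k\pi_n^{1/r-1/(2k)}\|Z_n^{1/2}\|_{2k}\lesssim_k n^{1/2-1/r}.
\]
The lower bound follows from $1=\|B\|_2^2\le\|B\|_{q_2}\|B\|_{q_2'}$. Finally replace $\phi$ and $F$ by Fej\'er means of high order. For fixed $n$, the three norms change arbitrarily little.
\end{proof}

\subsection{Transfer to $\R^d$}
Fix $\phi$ and $F$ as in Lemma \ref{lem:branch}. Let $\rho_k=2^{2^k}$, and let $L_1,L_2$ be large integers. If $z$ is the $l$th vertex in the order $<_i$, put
\[
\lambda^i_z=\rho_{2(L_i+l)}\ \text{ if $z$ is a leaf},\qquad\lambda_z^i=\rho_{2(L_i+l)+1}\ \text{ otherwise}.
\]
For fixed $\mu\ne0$ with $<_i$-top $z$, we have $\lambda^i\cdot\mu=(\mu_z+o(1))\lambda_z^i$ as $L_i\to\infty$. Let $x_{i,1}$ be the first coordinate of $x_i$, and write
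\[
H^\flat(x)=H(\lambda^1x_{1,1},\lambda^2x_{2,1})
\]
for functions $H$ on $\T^V\times\T^V$. We use the same notation in one variable. Fix non-zero $\chi_i\in C_c^\infty(\R^{d_i})$, independent of $n$, and set
\[
\chi=\chi_1\otimes\chi_2,\qquad b=\chi B^\flat\in C_c^\infty(\R^d).
\]

Let $H\in\{B,F,G\}$, let $\psi=\psi_1\otimes\psi_2$ be a Schwartz function, and let $1\le a_1\le\infty$, $1\le a_2<\infty$. The integral $\int|H(s,t)|^{a_2}\ud t$ does not depend on $s$. Approximating $|H|^{a_2}$ uniformly by trigonometric polynomials and using the Riemann--Lebesgue lemma, we get
\begin{equation}\label{eq:equi}
\|\psi H^\flat\|_{L^{a_1}L^{a_2}}\to\|\psi\|_{L^{a_1}L^{a_2}}\|H\|_{a_2}\qquad\text{as }L_2\to\infty,
\end{equation}
uniformly in $L_1$.

\begin{lem}\label{lem:L2}
If $L_1$ is large enough, and then $L_2$ is large enough, all Riesz transforms satisfy $\|[\calR_1,[\calR_2,b]]\|_{L^2\to L^2}\lesssim1$.
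\end{lem}
\begin{proof}
Fix $i$. Let $\mathbf B(s)=\sum_{\mu>0}\mathbf B_\mu e^{\ii\mu\cdot s}$ be a trigonometric polynomial on $\T^V$ whose coefficients are bounded operators on a Hilbert space $\mathcal H$. In this proof, operator norms are taken on $\mathcal H$ or on $\mathcal H$-valued $L^2$, and $\dagger$ is the Hilbert space adjoint. We claim that
\begin{equation}\label{eq:transfer}
\limsup_{L_i\to\infty}\|[\calR_i,\chi_i\mathbf B^\flat]\|\lesssim\Gamma:=\|[P_i^+,\mathbf B]\|.
\end{equation}
Apply this first in the first variable to $[P_2^+,B]$. Then apply it in the second variable to $t\mapsto[\calR_1,\chi_1B(\cdot,t)^\flat]$. With Lemma \ref{lem:model}, this proves the lemma.

To prove \eqref{eq:transfer}, write $[\calR_i,\chi_i\mathbf B^\flat]=\chi_i[\calR_i,\mathbf B^\flat]+X\mathbf B^\flat$ with $X=[\calR_i,\chi_i]$. Since $X$ is compact on scalar $L^2$, we have $\|Xe^{\ii\lambda x_{i,1}}X^\dagger\|\to0$ as $|\lambda|\to\infty$. Expanding $X\mathbf B^\flat(X\mathbf B^\flat)^\dagger$, we obtain
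\[
\limsup_{L_i\to\infty}\|X\mathbf B^\flat\|^2\lesssim\Big\|\sum_\mu\mathbf B_\mu\mathbf B_\mu^\dagger\Big\|=\|P_0\mathbf B\|^2\le\Gamma^2.
\]
Here $P_0$ projects onto the constants, and $P_0\mathbf B=P_0[P_i^+,\mathbf B]$.

For the other term, let $\Lambda\subset\Z^V$ be a large box and $\zeta_\mu=(\lambda^i\cdot\mu,0,\dots,0)$. For large $L_i$, the map $\mu\mapsto\lambda^i\cdot\mu$ is increasing on $\Lambda$. The multiplier $\mathfrak m$ of $\calR_i$ has variation at most $2$ on lines parallel to the first axis. Hence, on $\Lambda$,
\[
\mathfrak m(\xi+\zeta_\mu)=c+\sum_{\nu\in\Lambda}c_\nu1_{\{\mu\ge\nu\}},\qquad\sum_\nu|c_\nu|\le2,
\]
with coefficients depending on $\xi$. The multiplier $1_{\{\mu\ge\nu\}}$ is $P_i^+$ conjugated by a character, and characters commute with $\mathbf B$. So for almost every $\xi$ the matrix
\[
\big((\mathfrak m(\xi+\zeta_\mu)-\mathfrak m(\xi+\zeta_\nu))\mathbf B_{\mu-\nu}\big)_{\mu,\nu\in\Lambda}
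\]
has norm at most $2\Gamma$. Test it on $(\hat f(\xi+\zeta_\nu))_\nu$ and $(\hat g(\xi+\zeta_\mu))_\mu$, integrate in $\xi$, and divide by $\#\Lambda$. By Plancherel's theorem, $\|[\calR_i,\mathbf B_\Lambda^\flat]\|\le2\Gamma$, where $\mathbf B_\Lambda$ has the coefficients $\mathbf B_\mu\,\#(\Lambda\cap(\Lambda+\mu))/\#\Lambda$. Since $\mathbf B_\Lambda\to\mathbf B$ uniformly as $\Lambda$ grows, \eqref{eq:transfer} follows.
\end{proof}

\begin{lem}\label{lem:bmo}
If $L_1,L_2$ are large enough, then $\|b\|_{\BMO_{\rm prod}}\lesssim n^{1/2}$.
\end{lem}
\begin{proof}
We use the Chang--Fefferman theorem \cite{CF} in its wavelet form (see \cite{LPPW}):
\[
\|b\|^2_{\BMO_{\rm prod}}\sim\sup_\Omega\frac1{|\Omega|}\sum_{R\subset\Omega}|\ave{b,\psi_R}|^2.
\]
Here $\Omega$ is open and of finite measure, and $\psi_R$ runs over the product Meyer wavelets on dyadic rectangles. Since $L^\infty\subset\BMO_{\rm prod}$, we may replace $b$ by $b'=\chi'B^\flat$, where $\chi'$ has compact Fourier support, $\|\chi'\|_\infty\lesssim1$ and $\|\chi-\chi'\|_\infty\|B\|_\infty\le1$.

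For large $L_i$, the term of $b'$ indexed by $v$ has spectrum in $\{|\xi_i|\sim\lambda_v^i,\ i=1,2\}$. So $\ave{b',\psi_R}=0$ unless $R=I_1\times I_2$ has $\ell(I_i)\sim1/\lambda_v^i$ for a leaf $v$, and then only that leaf contributes. As $|\nabla_{x_i}w_v^\flat|=o(\lambda_v^i)$, such an $R$ satisfies
\[
|\ave{b',\psi_R}|\lesssim|R|^{1/2}\big(\inf_Rw_v^\flat+2^{-n}\big).
\]
Fix a strictly positive even Schwartz function on $\R^d$ with integral one and spectrum in the unit ball. Let $\Theta_v$ be convolution with its $L^1$-normalized dilate to the scales $1/\lambda_v^1$, $1/\lambda_v^2$. Then $\Theta_v1_\Omega\gtrsim1$ on each such $R\subset\Omega$. By Schur's test,
\begin{align*}
\sum_{R\subset\Omega}|\ave{b',\psi_R}|^2&\lesssim|\Omega|+\sum_v\|w_v^\flat\Theta_v1_\Omega\|_2^2\\
&\le|\Omega|\Big(1+\max_v\sum_{v'}\|w_v^\flat\Theta_v\Theta_{v'}w_{v'}^\flat\|_{L^2\to L^2}\Big).
\end{align*}

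Suppose that $k$ strict ancestors of $v$ are not ancestors of $v'$. Each of them comes after $v'$ in one of the two orders. So $\Theta_{v'}$ annihilates every term in the Fourier expansion of $(w_v^\flat)^2$ that involves one of these vertices. This gives $\Theta_{v'}[(w_v^\flat)^2]\le(\int\phi^2)^k\le2^{-k}$, and the same holds with $v,v'$ exchanged. The kernel of $\Theta_v\Theta_{v'}$ is positive, so by the Cauchy--Schwarz inequality the last operator norm is at most $2^{-k}$. For each $k=0,\dots,n-1$ there are $2^k$ such leaves $v'\ne v$. The sum over $v'$ is thus at most $n+1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(C)}
We take $L_1$, and then $L_2$, sufficiently large.

\subsubsection*{The upper bound for the Riesz transforms}
Let $C_b=[\calR_1,[\calR_2,b]]$. We claim that
\begin{equation}\label{eq:endpoint}
\|C_b\|_{L^{\vec p^{\,*}}\to L^{\vec q^{\,*}}}\lesssim n^{1/2-1/r_2^*}.
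\end{equation}
If $r_2^*<\infty$, H\"older's inequality bounds each of the four terms of $C_b$ by a multiple of $\|b\|_{L^{r_1^*}L^{r_2^*}}$. Then \eqref{eq:equi} and Lemma \ref{lem:branch} give the claim.

If $r_2^*=\infty$, we use that $\|C_b\|_{L^{\vec s}\to L^{\vec s}}\lesssim\|b\|_{\BMO_{\rm prod}}$ for all $\vec s\in(1,\infty)^2$ \cite{DO,AHLMO}. Let $I\subset\R^{d_1}$ be a cube containing the support of $\chi_1$. As in \cite[Section 4.2]{MO}, we split $C_b=1_IC_b+1_{I^c}C_b1_I$. Take $\vec s=\vec p^{\,*}$ in the first term and $\vec s=\vec q^{\,*}$ in the second. H\"older's inequality on $I$ and Lemma \ref{lem:bmo} give \eqref{eq:endpoint}.

Mixed-norm Riesz--Thorin interpolation \cite{BP} between \eqref{eq:endpoint} and Lemma \ref{lem:L2} yields
\begin{equation}\label{eq:small}
\|[\calR_1,[\calR_2,b]]\|\lesssim n^{1/2-1/r_2-\theta/2}.
\end{equation}

\subsubsection*{The lower bound for another pair}
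Let $\eta\in C_c^\infty(1/2,2)$ equal $1$ near $1$. Let $\Sigma_i$ be the Fourier multiplier on $\R^{d_i}$ with symbol $\sum_{k\ge1}\eta(|\xi|/\rho_{2k})$. The symbol satisfies Mikhlin estimates of all orders, so $\Sigma_i$ is a CZO. It does not depend on $n$.

Fix a Schwartz function $\psi=\psi_1\otimes\psi_2$ such that $\chi\psi\ne0$ and each $\hat\psi_i$ is supported in the unit ball. Put $f=\psi F^\flat$. The frequencies of $F$ vanish at all leaves, so $\Sigma_1f=\Sigma_2f=0$ for large $L_i$. Therefore
\[
[\Sigma_1,[\Sigma_2,b]]f=\Sigma_1\Sigma_2\Big(\chi\psi\sum_v(e_vw_vF)^\flat\Big).
\]
For a frequency of $e_vw_vF$, the top of $\mu^i$ is either $v$, with entry $1$, or a non-leaf. The symbol of $\Sigma_i$ equals $1$ in the first case and $0$ in the second, on a ball around $(\lambda^i\cdot\mu^i,0,\dots,0)$ whose radius tends to infinity. The frequencies with both tops equal to $v$ make up $e_v\E_v(w_vF)$. Hence the last display differs from $\chi\psi G^\flat$ by a function tending to zero in $L^2$. This difference stays bounded in every $L^{\vec s}$, so it tends to zero in $L^{\vec q}$. By \eqref{eq:equi} and Lemma \ref{lem:branch},
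\begin{equation}\label{eq:large}
\|[\Sigma_1,[\Sigma_2,b]]\|\gtrsim\frac{\|G\|_{q_2}}{\|F\|_{p_2}}\gtrsim n^{1/2-1/r_2}.
\end{equation}

\subsubsection*{Conclusion}
By \eqref{eq:small} and \eqref{eq:large}, there are $a_l\in C_c^\infty(\R^d)$ such that
\[
\|[\calR_1,[\calR_2,a_l]]\|\le2^{-l}\ \text{ for all Riesz transforms},\qquad\|[\Sigma_1,[\Sigma_2,a_l]]\|>l.
\]
Choose a rectangle $Q^l$ containing the support of $a_l$ and the supports of two test functions that witness the second inequality. All the operators commute with translations, so we may take the $Q^l$ disjoint and locally finite. Let $a=\sum_la_l\in C^\infty(\R^d)$.

By \eqref{eq:smooth}, each $[\calR_1,[\calR_2,a]]$ is a norm convergent sum of compact operators. On test functions supported in $Q^l$, a bi-commutator form depends only on the restriction of the symbol to $Q^l$. Hence $[\Sigma_1,[\Sigma_2,a]]$ is unbounded.

Finally, fix Riesz transforms $\calR_1,\calR_2$. For small $\varepsilon>0$, the CZOs $\calR_i+\varepsilon\Sigma_i$ are non-degenerate. The form $\varepsilon^2[\Sigma_1,[\Sigma_2,a]]$ is a signed sum of the four forms $[S_1,[S_2,a]]$ with $S_i\in\{\calR_i,\calR_i+\varepsilon\Sigma_i\}$. So one of these is unbounded. \qed

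\begin{thebibliography}{99}

\bibitem{AHLMO} E. Airta, T. Hyt\"onen, K. Li, H. Martikainen and T. Oikari, \emph{Off-diagonal estimates for bi-commutators}, Int. Math. Res. Not. (2022); arXiv:2005.03548.

\bibitem{BP} A. Benedek and R. Panzone, \emph{The spaces $L^p$, with mixed norm}, Duke Math. J. 28 (1961).

\bibitem{CLPR} M. E. Cejas, K. Li, C. P\'erez and I. P. Rivera-R\'ios, \emph{Vector-valued operators, optimal weighted estimates and the $C_p$ condition}, Sci. China Math. 63 (2020); numbering as in arXiv:1712.05781.

\bibitem{CF} S.-Y. A. Chang and R. Fefferman, \emph{A continuous version of duality of $H^1$ with BMO on the bidisc}, Ann. of Math. 112 (1980).

\bibitem{CRW} R. Coifman, R. Rochberg and G. Weiss, \emph{Factorization theorems for Hardy spaces in several variables}, Ann. of Math. 103 (1976).

\bibitem{DO} L. Dalenc and Y. Ou, \emph{Upper bound for multi-parameter iterated commutators}, Publ. Mat. 60 (2016).

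\bibitem{DPV} K. Domelevo, S. Petermichl and A. Volberg, \emph{Strips and iterated commutators 2}, arXiv:2612.39782; dyadic companion arXiv:2612.39583.

\bibitem{GHWY} W. Guo, J. He, H. Wu and D. Yang, \emph{Boundedness and compactness of commutators associated with Lipschitz functions}, Anal. Appl. 20 (2022).

\bibitem{Hy} T. Hyt\"onen, \emph{The $L^p$-to-$L^q$ boundedness of commutators with applications to the Jacobian operator}, J. Math. Pures Appl. 156 (2021).

\bibitem{HLTY} T. Hyt\"onen, K. Li, J. Tao and D. Yang, \emph{The $L^p$-to-$L^q$ compactness of commutators with $p>q$}, Studia Math. 271 (2023).

\bibitem{Jan} S. Janson, \emph{Mean oscillation and commutators of singular integral operators}, Ark. Mat. 16 (1978).

\bibitem{LPPW} M. Lacey, S. Petermichl, J. Pipher and B. Wick, \emph{Multiparameter Riesz commutators}, Amer. J. Math. 131 (2009).

\bibitem{LTW} M. Lacey, E. Terwilleger and B. Wick, \emph{Remarks on product VMO}, Proc. Amer. Math. Soc. 134 (2006).

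\bibitem{LOR} A. Lerner, S. Ombrosi and I. P. Rivera-R\'ios, \emph{On pointwise and weighted estimates for commutators of Calder\'on--Zygmund operators}, Adv. Math. 319 (2017).

\bibitem{LW} C. Li and K. Wang, \emph{Besov spaces and product BMO over polydisc}, arXiv:2610.10884.

\bibitem{LPR} A. Limani, K.-M. Perfekt and E. Rydhe, \emph{Carleson embeddings, weak factorisation and Hankel forms in the bidisc}, arXiv:2612.24626.

\bibitem{MLZ} T. Ma, Y. Lu and C. Zu, \emph{Nehari's problem on the polydisc and the Schatten class threshold for Helson forms}, arXiv:2612.27073.

\bibitem{MO} H. Martikainen and T. Oikari, \emph{On the compactness of the bi-commutator}, arXiv:2405.05460.

\bibitem{Uch} A. Uchiyama, \emph{On the compactness of operators of Hankel type}, T\^ohoku Math. J. 30 (1978).

\end{thebibliography}
\end{document}
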